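\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Cay}{\Gamma}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}

\begin{document}

\title[Cayley digraphs of given valency]{Asymptotic enumeration of Cayley digraphs of given valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu(R)$ be the number of random elements needed to generate a finite group $R$. A Cayley digraph on $R$ of valency less than $\nu(R)$ is likely to be disconnected, and so to have automorphisms outside $R$. We prove that, for every finite group, connectivity is the only obstruction up to a polylogarithmic factor: if $k\le |R|/2$ and $k/(\log k)^{10}\ge\nu(R)$, then the proportion of Cayley digraphs of valency $k$ on $R$ that are digraphical regular representations tends to $1$ as $k\to\infty$, uniformly in $R$. This carries the Babai--Godsil conjecture from valency about $|R|/2$ nearly down to the connectivity threshold of each group. For soluble groups with a bounded number of generators, and for almost simple groups, the valency required does not depend on the order of the group.
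\end{abstract}

\keywords{regular representation, Cayley digraph, automorphism group, asymptotic enumeration, random generation, DRR}
\maketitle

\section{Introduction}

\subsection{Background and significance}

Groups and digraphs are finite throughout, and logarithms are to base $2$. For a subset $S$ of a group $R$, the \emph{Cayley digraph} $\Cay(R,S)$ has vertex set $R$ and arcs $(x,sx)$, where $x\in R$ and $s\in S$. Its \emph{valency} is $|S|$. We identify $R$ with its group of right multiplications, so that $R\le\Aut(\Cay(R,S))$. If equality holds, then $\Cay(R,S)$ is a \emph{digraphical regular representation}, or DRR.

Babai and Godsil~\cite{BG} conjectured that almost every subset of a large group gives a DRR. Morris and Spiga~\cite{MS} proved this, Xia and Zheng~\cite{XZ} proved the undirected analogue, and Su and Xia~\cite{SX} recently showed that almost all vertex-transitive graphs and digraphs are Cayley.

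These are theorems about dense digraphs. If $|R|=r$, the bound in~\cite{MS} on the number of exceptional subsets is $2^{r-o(r)}$, which exceeds the number of all subsets of size at most $0.49r$. Most Cayley digraphs that one meets in practice have small valency, and the enumeration problem for small valency is raised in~\cite[Section~8]{MS}. In that setting there are constructions of connection sets with few automorphisms~\cite{LS}, results for simple groups (see~\cite{Xia} and its references), and estimates on a logarithmic scale when the group is allowed to vary~\cite{PSV}. None of these describes the typical sparse Cayley digraph on an arbitrary group.

There is one evident obstruction: a disconnected Cayley digraph with at least three vertices is not a DRR. Let $\nu(R)$ be the least $j$ such that $j$ independent uniform elements generate $R$ with probability at least $1/e$. For $k<\nu(R)$, the proportion of $k$-subsets giving a DRR is at most $1/e+o(1)$ as $r\to\infty$. Our main result shows that this obstruction locates the right valency, up to a polylogarithmic factor, for every group.

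\begin{theorem}\label{main}
There is an absolute constant $k_0$ with the following property. Let $R$ be a group of order $r$, and suppose that
$$k_0\le k\le r/2\qquad\text{and}\qquad \frac{k}{(\log k)^{10}}\ge\nu(R).$$
Then the proportion of $k$-subsets $S$ of $R$ for which $\Cay(R,S)$ is not a $\mathrm{DRR}$ is at most
$$2^{-k/(\log k)^{10}}+r^{-\log k}.$$
\end{theorem}

An error term independent of $r$ is unavoidable: if $k$ is fixed and $R$ has a subgroup of index $2$, then a proportion of about $2^{-k}$ of the $k$-subsets lie in that subgroup.

The parameter $\nu(R)$ is well understood. If $R$ is $d$-generated, then $\nu(R)\le d+2\log\log r+O(1)$ by~\cite{Lub}. By~\cite[Theorem~1]{JP}, we have $\nu(R)=O(d)$ when $R$ is soluble and $\nu(R)=O(1)$ when $R$ is almost simple. This gives the following.

\begin{corollary}\label{cor}
For each $\varepsilon>0$ there is a constant $b$ such that, for $k\le r/2$, a proportion of at least $1-\varepsilon$ of the $k$-subsets of a $d$-generated group $R$ of order $r$ give $\mathrm{DRR}$s in each of the following cases:
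\begin{enumerate}
\item $R$ is soluble and $k\ge bd(\log 2d)^{10}$;
\item $R$ is almost simple and $k\ge b$;
\item $R$ is arbitrary and $k\ge b(d+\log\log r)^{1+\varepsilon}$.
\end{enumerate}
\end{corollary}

Since $S$ and $R\setminus S$ give the same automorphism group, part~(3) contains the Babai--Godsil conjecture.

\subsection{Notation, and outline of the proof of Theorem~\ref{main}}

We fix $R$ and $k$ as in Theorem~\ref{main}, with $k$ sufficiently large, and set
$$L:=\log k,\qquad t:=\lceil k/L^{10}\rceil,\qquad m_0:=k/L^3.$$
Thus $R$ is $t$-generated. The letter $c$ denotes positive absolute constants, which may differ from one occurrence to the next. Constants implied by $O(\cdot)$ are absolute.

Let $(s_1,\ldots,s_k)$ be a uniformly random sequence of distinct elements of $R$. We write $S$ for both the sequence and its set of entries, and put $\Gamma:=\Cay(R,S)$. The indices $1,\ldots,k$ are called \emph{colours}, and the arc $(x,s_ix)$ has colour $i$. An event is \emph{negligible} if its probability is at most $2^{-2t}$.

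Following~\cite{MS}, when $\Gamma$ is not a DRR we choose $G\le\Aut(\Gamma)$ containing $R$ as a maximal subgroup, and consider the primitive group $G/K$, where $K$ is the core of $R$ in $G$. For small $k$ there are far too many groups $G$ for a union bound. Instead, we show that some of the $s_i$, or their cosets modulo a subgroup of large index, can be computed from the others and a short piece of extra information.

Section~\ref{sec:random} lists the properties of a typical $S$. Section~\ref{sec:hide} excludes automorphisms that conjugate a suitable subgroup of small index back into $R$. After fixing notation in Section~\ref{sec:notation}, we treat the case $|R:K|\le k^{20}$ in Section~\ref{sec:small} and the case $|R:K|>k^{20}$ in Section~\ref{sec:large}. Section~\ref{sec:remarks} contains some comments.

\subsection{Some key facts}

\begin{remark}\label{facts}
We use the following known results. Most depend on the classification of finite simple groups.
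\begin{enumerate}
\item $R$ has at most $n^{\nu(R)+3.5}$ maximal subgroups of index $n$~\cite[Proposition~1.2]{Lub}. Hence it has at most $n^{2t}$ maximal subgroups of index at most $n$.
\item A group of order $n$ is $\lfloor\log n\rfloor$-generated, has at most $2^{(\log n)^2}$ subgroups, and has $O(n^{3/2})$ maximal subgroups~\cite{LPSh}. There are $2^{O((\log n)^3)}$ groups of order at most $n$~\cite{Py}.
\item $\Sym(n)$ has $2^{O((\log n)^2)}$ conjugacy classes of primitive subgroups~\cite{PySh}. A primitive subgroup not containing $\Alt(n)$ has order less than $4^n$~\cite{PrSa}.
\item If ${\bf O}_p(X)=1$, then $X$ has three Sylow $p$-subgroups with trivial intersection~\cite{Ze}. Consequently $|X|\le(|X|_{p'})^3$.
\item There are at most two simple groups of any given order. A non-abelian simple group $T$ is $2$-generated, and $|T|$ is divisible by $4$ and by a prime greater than $3$. The group $\Out(T)$ is soluble and its subgroups are $O(1)$-generated. If $T$ is not alternating and has a proper subgroup of index $n$, then $\log|T|=O((\log n)^2)$; if also $T$ has bounded Lie rank, then $\log|T|=O(\log n)$. See~\cite[Chapter~5]{KL}.
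\item Let $Y$ be the isometry group of the zero form, or of a non-degenerate unitary, symplectic or quadratic form, on $\mathbb F_q^a$ with $a$ large. An irreducible subgroup of $Y$ not containing $Y'$ has index at least $q^{ca^2}$, unless $q$ is even, the form is symplectic, and the subgroup preserves a quadratic form polarising to it. This follows from the theorems of Aschbacher and Liebeck and the orders of the geometric subgroups~\cite[Theorems~1.2.1 and~5.2.4, Chapter~4]{KL}.
\item A primitive group is either affine or has socle $T^\kappa$ with $T$ non-abelian simple. In the latter case it embeds in $\Aut(T^\kappa)$, it has at most two orbits on the simple factors, and its degree is either a $\kappa$th power or $|T|^b$ with $b\ge\kappa/2$~\cite{LPSa}.
\end{enumerate}
\end{remark}

\begin{remark}\label{quarter}
A uniformly random element of a permutation group moves each point that the group does not fix with probability at least $1/2$. In a transitive action, a non-normal point stabiliser fixes at most half of the points, so one of its elements moves at least a quarter of them.
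\end{remark}

\section{Random connection sets: first reduction}\label{sec:random}

For a coset $y$ of a subgroup of $R$, write $w(y):=|S\cap y|$. We sometimes use the \emph{binomial model}, in which each element of $R$ is put in $S$ independently with probability $\delta:=k/r\le1/2$. In that model $|S|=k$ with probability at least $1/k$, so upper bounds on probabilities transfer to our model at the cost of a factor $k$.

\begin{lemma}\label{determined}
Let $q\in\{1,3\}$, let $J\le R$ have index $n\ge2k^q$, and let $f$ be a function from $R^q$ to the set of right cosets of $J$. Call a colour $i$ \emph{determined} if $Js_i=f(s_{a_1},\ldots,s_{a_q})$ for some colours $a_1,\ldots,a_q$ different from $i$. The probability that at least $k/5$ colours are determined is at most
$$2^k(2k^q/n)^{k/50},$$
and this is at most $n^{-k/250}$ when $n\ge k^4$. The same bounds hold conditionally on $s_1,\ldots,s_{5t}$.
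\end{lemma}

\begin{proof}
At least $k/6$ determined colours exceed $5t$. Join each of them to the colours in one equation determining it. The resulting graph on these colours has average degree at most $6$, so it has an independent set $I$ of size $\lceil k/50\rceil$. There are at most $2^k$ choices for $I$. Once the entries outside $I$ are exposed, each entry in $I$ must fall in a known union of at most $k^q$ cosets. Exposing these entries in turn, each does so with conditional probability at most $k^q|J|/(r-k)\le2k^q/n$.
\end{proof}

\begin{lemma}\label{weights}
Let $J\le R$ have index $n$, and let $\theta$ be a permutation of the right cosets of $J$ that moves at least $n/4$ of them. With probability at least $1-k2^{-c\min(n,k)}$,
\begin{equation}\label{eq:weights}
\sum_{y:\ w(y)\ne w(y^\theta)}w(y)\ge\frac{k}{1000}.
\end{equation}
\end{lemma}

\begin{proof}
In the binomial model the $w(y)$ are independent binomial variables of mean $\beta:=k/n$. Choose at least $n/12$ disjoint pairs $(y,y^\theta)$, and call a pair good if $w(y)>\beta/2$ and $w(y^\theta)\ne w(y)$. By the Paley--Zygmund inequality, $w(y)>\beta/2$ with probability at least $\beta/(4+4\beta)$. As $\delta\le1/2$, the variable $w(y^\theta)$ takes any given positive value with probability at most $1/2$. So each pair is good with probability at least $\min(1,\beta)/16$. By Chernoff's bound there are at least $\min(n,k)/384$ good pairs, except with probability $2^{-c\min(n,k)}$. Each contributes at least $\max(1,\beta)/2$ to the sum.
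\end{proof}

Let $\mathcal J$ be the set of subgroups of $R$ whose core has index at most $k^{20}$. A member of $\mathcal J$ is specified by a group of order at most $k^{20}$, a homomorphism from $R$ to that group, and a subgroup of it. Remark~\ref{facts}(2) therefore gives
\begin{equation}\label{eq:J}
|\mathcal J|\le2^{O(tL)}.
\end{equation}
Below, $C\ge10$ is an absolute constant. It is chosen in the proof of Theorem~\ref{hide} and depends only on the constants in Lemmas~\ref{determined} and~\ref{weights}.

\begin{definition}
We call $S$ \emph{typical} if
\begin{enumerate}
\item[(H1)] $s_1,\ldots,s_{5t}$ generate $R$, and every proper subgroup of $R$ contains at most $3k/5$ of the $s_i$;
\end{enumerate}
and the following hold for every $J\in\mathcal J$, where $n:=|R:J|$.
\begin{enumerate}
\item[(H2)] If $n\le k/C$, then any $9k/10$ or more of the $s_i$ meet more than half of the left cosets of $J$.
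\item[(H3)] If $n\ge m_0$, then $w(y)\le m_0$ for each right coset $y$ of $J$, and~\eqref{eq:weights} holds whenever $\theta$ is a right multiplication by an element of $R$ moving at least $n/4$ cosets.
\item[(H4)] If $J\unlhd R$ and $n>k/C$, then the elements $s_i$ with $w(Js_i)=1$ generate $R$.
\item[(H5)] If $J\unlhd R$, then $\sum_{x,y\in Z}w(yx^{-1})\le k|Z|\,(|Z|/n+1/2000)$ for every $Z\subseteq R/J$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{typical}
The event that $S$ is not typical is negligible.
\end{theorem}

\begin{proof}
Let $X$ be a maximal subgroup of index $j$. It contains $s_1,\ldots,s_{5t}$ with probability at most $j^{-5t}$. It contains more than $3k/5$ entries with probability at most $\min(e^{-k/50},2^kj^{-3k/5})\le j^{-ck}$, where the first bound is Hoeffding's inequality. By Remark~\ref{facts}(1), (H1) fails with probability $O(2^{-3t})$. In view of~\eqref{eq:J}, it now suffices to show that each other condition fails for a fixed $J$ with probability at most $2^{-cm_0}$.

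For (H2), there are at most $2^{k/10}$ unions of at most half of the cosets, and each contains $9k/10$ entries with probability at most $e^{-0.32k}$. For (H3), a given coset contains more than $m_0$ entries with probability at most $(ek/m_0^2)^{m_0}$. The second assertion of (H3) follows from Lemma~\ref{weights}, as there are at most $k^{20}$ permutations $\theta$ to consider.

For (H4), let $A\subseteq R$ with $|A|\ge r/2$. In the binomial model, the number of cosets of $J$ that meet $S$ in exactly one element, this element lying in $A$, is a sum of independent indicators. Its mean is $|A|\delta(1-\delta)^{|J|-1}\ge4^{-C}k/2$. So it is at least $\eta k$, where $\eta:=4^{-C-1}$, except with probability $2^{-ck}$. Apply this to $A=R$ and to the complements of the at most $k^{2t}$ maximal subgroups of index at most $k$. If (H4) still fails, then a maximal subgroup of index $j>k$ contains at least $\eta k$ entries. This has probability at most $\sum_{j>k}j^{2t}2^kj^{-\eta k}\le2^{-k}$.

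Condition (H5) is a form of the Alon--Roichman theorem~\cite{AR}. In the binomial model, the matrix with entries $w(yx^{-1})$ is a sum of $r$ permutation matrices, each included independently with probability $\delta$. Its expectation has all entries $k/n$. By the matrix Bernstein inequality~\cite[Theorem~1.6]{Tr}, it is within $k/2000$ of its expectation in operator norm, except with probability $2n\cdot2^{-ck}$. Evaluating at the indicator vector of $Z$ gives (H5).
\end{proof}

\section{Preliminary lemmas and second reduction}\label{sec:hide}

\begin{lemma}\label{basic}
Let $S$ be typical, let $R<G\le\Aut(\Gamma)$, and let $H$ be the stabiliser in $G$ of the vertex $1$.
\begin{enumerate}
\item If $D\unlhd G$ and $B:=H\cap D\ne1$, then the vertices fixed by $B$ form a proper subgroup of $R$, and some element of $B$ moves at least $k/5$ of the $s_i$.
\item Every simple section of $H$ has a proper subgroup of index at most $k$.
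\end{enumerate}
\end{lemma}

\begin{proof}
The group $B$ fixes the vertex $x$ exactly when $B\le H^x\cap D=B^x$, that is, when $x\in\norm RB$. This subgroup is proper because $B\ne1$. Now (1) follows from (H1) and Remark~\ref{quarter}.

Since $\Gamma$ is strongly connected, each non-identity subgroup $Y$ of $H$ fixes some vertex while moving one of its out-neighbours. So $Y$ has a proper subgroup of index at most $k$. Given a simple section of $H$, choose $Y$ minimal subject to mapping onto it. The kernel lies in the Frattini subgroup of $Y$, so proper subgroups of $Y$ have proper images. This proves (2).
\end{proof}

\begin{lemma}\label{factors}
If a direct product of non-abelian simple groups acts transitively on $n$ points, then at most $2\log n$ of its factors act non-trivially.
\end{lemma}

\begin{proof}
Take a minimal set of factors with transitive product. Adding its members one at a time, the orbit length at least doubles at each step, so the set has at most $\log n$ members. The product of the other factors acting non-trivially is faithful and centralises a transitive group. Hence it is semiregular, and it also has at most $\log n$ factors.
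\end{proof}

In the next result an automorphism is described using all but a few of the $s_i$, and is then used to recover the missing ones.

\begin{theorem}\label{hide}
Consider the event that $S$ is typical and there exist $J\in\mathcal J$ and a non-identity $h\in\Aut(\Gamma)$ fixing $1$, with $h^{-1}Jh\le R$, such that one of the following holds for $n:=|R:J|$:
\begin{enumerate}
\item[(a)] $n<m_0$;
\item[(b)] $J\unlhd R$, $m_0\le n\le k/C$, and $h$ fixes each coset of $J$ setwise and moves at least $k/5$ of the $s_i$.
\end{enumerate}
This event has probability at most $r^{-L}$ if $r>k^{20}$, and is negligible if $r\le k^{20}$.
\end{theorem}

\begin{proof}
For $y\in J$, the image $y^h$ of the vertex $y$ equals the conjugate $h^{-1}yh$, and
\begin{equation}\label{eq:equiv}
(xy)^h=x^hy^h\qquad(x\in R,\ y\in J).
\end{equation}
In particular, $h|_J$ is a homomorphism.

\smallskip
\noindent\textsc{Case 1:} $r>k^{20}$.

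Define $\pi_x\in\Sym(k)$ by $(s_ix)^h=s_{\pi_x(i)}x^h$. By~\eqref{eq:equiv}, $\pi_x$ depends only on $xJ$. Say that $i$ \emph{feeds} $j$ if $\pi_x(i)=j$ for some $x$. Each colour is fed by at most $m_0$ colours. In (a) this is clear. In (b) it follows from (H3), since $i$ can feed $j$ only if $Js_i=Js_j$.

If $j$ is fed only by itself, then $h$ commutes with left multiplication by $s_j$. As $h\ne1$, such elements $s_j$ do not generate $R$. So, by (H1), at least $2k/5$ colours are fed by another colour. We can therefore choose a set $I$ of $\lceil L^2\rceil$ colours, each fed by a colour outside $I$. Let $A$ be the set of colours outside $I$ that feed no colour of $I$. Then $|A|\ge k-|I|(m_0+1)\ge9k/10$. If a vertex is written as a word in the $s_a^{\pm1}$ with $a\in A$, then its image under $h$ is a word with the same length and signs whose colours all lie outside $I$.

Let $x\in R$. By (H2), applied to $J$ and to $xJx^{-1}$, there are $a,b\in A$ with $s_axJ=s_bJ$. Hence $J$ has a left transversal, containing $1$, whose members have the form $s_a^{-1}s_b$ with $a,b\in A$. By (H1) and Schreier's lemma, $J$ is generated by elements $v^{-1}s_au$, where $a\in A$ and $u,v$ belong to this transversal. At most $\log r$ of these words of length $5$ suffice. Record their colours and the colours of their images. There are at most $k^{10\log r}=r^{10L}$ such records. Together with the entries outside $I$, the record determines $J$ and $h|_J$.

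For each $j\in I$, choose $i\notin I$ and $u$ in the transversal with $\pi_u(i)=j$, and let $v$ be the representative of $s_iuJ$. Record $j$, $i$ and the colours in $u$, $v$, $u^h$ and $v^h$, which makes ten colours in all. By~\eqref{eq:equiv},
$$s_j=v^h\,(v^{-1}s_iu)^h\,(u^h)^{-1},\qquad\text{with }v^{-1}s_iu\in J.$$
Thus, for a fixed complete record, the entries in $I$ are functions of the other entries. The probability of our event is therefore at most
$$r^{10L}\left(\frac{2k^{10}}{r}\right)^{|I|}\le r^{10L-L^2/3}\le r^{-L}.$$

\smallskip
\noindent\textsc{Case 2:} $r\le k^{20}$.

By~\eqref{eq:equiv}, $h$ is determined by $J$, by $h|_J$ and by the images of a transversal. There are $2^{O(L^2)}$ choices for the first two. A fixed permutation $h\ne1$ fixing $1$ is an automorphism of $\Gamma$ with probability at most $2^{-ck}$: apply Lemma~\ref{weights} to the identity subgroup and to an element of the stabiliser of $1$ in $\langle R,h\rangle$ that moves at least $r/4$ vertices. This deals with (a), since there $r^n\le2^{20k/L^2}$.

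In (b), put $\beta:=k/n\ge C$. There are at most $|J|^n=(\beta/\delta)^{k/\beta}$ choices for the images of the transversal. A fixed $h$ is an automorphism satisfying (b) with probability at most $\delta^{c_1k}$, for an absolute constant $c_1>0$. Indeed, this follows from Lemma~\ref{determined}, applied to the identity subgroup and $f(x)=x^h$, when $\delta\le2^{-102}$, and from the previous paragraph otherwise. Choose $C$ so that $(\beta/\delta)^{1/\beta}\le\delta^{-c_1/2}$ for all $\beta\ge C$ and $\delta\le1/2$. The total probability is then at most $2^{O(L^2)}\delta^{c_1k/2}$, which is negligible.
\end{proof}

\section{Some notation}\label{sec:notation}

Let $\mathcal T$ be the set of typical $S$ for which $\Gamma$ is not a DRR. For each $S\in\mathcal T$, fix $G\le\Aut(\Gamma)$ in which $R$ is a maximal subgroup. Let $H$ be the stabiliser in $G$ of the vertex $1$, let $K$ be the core of $R$ in $G$, and put $m:=|R:K|$. For $x,y\in R$ and $h\in H$, we have
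\begin{equation}\label{eq:action}
x^h=y\quad\text{if and only if}\quad Hxh=Hy.
\end{equation}

Bars denote images modulo $K$. The group $\bar G$ has two actions of interest.
\begin{itemize}
\item It acts faithfully and primitively on the cosets of $\bar R$, and $\bar H\cong H$ is regular in this action. We let $M$ be the socle of $\bar G$, so that $\bar G=M\bar R$.
\item It acts on the set $\bar R$ of $K$-orbits on the vertices, with point stabiliser $\bar H$, and preserves the weight $w(yx^{-1})$ of each pair $(x,y)$. We call this the \emph{vertex action}, and we call pairs of positive weight arcs.
\end{itemize}
If $\bar H\unlhd\bar G$, then $H$ fixes each coset of $K$ setwise. Otherwise the vertex action is faithful, because a non-identity normal subgroup of $\bar G$ is transitive in the primitive action and so cannot lie properly inside $\bar H$.

If $M$ is abelian, then it is an elementary abelian $p$-group, $\bar G=M\rtimes\bar R$, and ${\bf O}_p(\bar R)=1$. Also $H$ is a $p$-group, so $p\le k$ by Lemma~\ref{basic}. We write $\varphi:G\to\bar R$ for the projection. By~\eqref{eq:action}, if $K\le J\le R$ and $\varphi(H)\le\bar J$, then
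\begin{equation}\label{eq:affine}
Jx^h=Jx\varphi(h)\qquad(x\in R,\ h\in H).
\end{equation}

If $M$ is non-abelian, we write $M=T_1\times\cdots\times T_\kappa$ with each $T_\lambda$ a copy of the simple group $T$. We regard $\bar G$ as a subgroup of $\Aut(M)=\Aut(T)\,\mathrm{wr}\,\Sym(\kappa)$, and we let $\rho:R\to\Aut(M)$ be the resulting homomorphism.

\section{Cores of small index}\label{sec:small}

\begin{lemma}\label{smallsocle}
The following event is negligible: $S\in\mathcal T$, $m\ge m_0$, $\bar H$ is not normal in $\bar G$, and $M$ is non-abelian of order at most $2^{L^5}$.
\end{lemma}

\begin{proof}
Here $|\Aut(M)|\le|M|^2\kappa!\le2^{L^6}$. So there are $2^{O(tL^6)}$ possibilities for $(M,\rho,\bar H)$. This triple determines $K$ and the vertex action of $\bar H$. By Remark~\ref{quarter} and Lemma~\ref{weights}, $w$ is invariant under this action with probability at most $k2^{-cm_0}$. The result follows because $tL^6=O(m_0/L)$.
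\end{proof}

\begin{theorem}\label{small}
If $S\in\mathcal T$ and $m\le k^{20}$, then the event of Theorem~\ref{hide} or the event of Lemma~\ref{smallsocle} occurs.
\end{theorem}

\begin{proof}
Every subgroup of $R$ containing $K$ belongs to $\mathcal J$. If $m<m_0$, then Theorem~\ref{hide}(a) holds with $J=K$. So assume that $m\ge m_0$.

\smallskip
\noindent\textsc{Case 1:} $\bar H\unlhd\bar G$.

The group $H$ fixes each $s_i$ with $w(Ks_i)=1$. By Lemma~\ref{basic}(1) these elements do not generate $R$, so $m\le k/C$ by (H4). Lemma~\ref{basic}(1) also supplies an element $h$ satisfying Theorem~\ref{hide}(b) with $J=K$.

\smallskip
\noindent\textsc{Case 2:} $\bar H$ is not normal and $M$ is abelian.

Let $Q\le R$ be the preimage of $\varphi(H)$. Since $\bar H\ne M$, the $p$-group $\bar Q$ is non-trivial, so $Q$ is not normal in $R$. By~\eqref{eq:affine}, the function $w$ on the right cosets of $Q$ is invariant under right multiplication by $Q$. (This invariance is also used in~\cite{MS}.) Remark~\ref{quarter} and (H3) now give $|R:Q|<m_0$.

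The $p$-group $\bar Q$ centralises a non-identity element of $M$, so some $g\in G\setminus R$ normalises $Q$. Write $g=hx$ with $h\in H$ and $x\in R$. Then $h\ne1$ and $h^{-1}Qh=xQx^{-1}\le R$. Thus Theorem~\ref{hide}(a) holds with $J=Q$.

\smallskip
\noindent\textsc{Case 3:} $\bar H$ is not normal and $M$ is non-abelian.

Let $1\ne g\in\bar G$, and let $Z\ne\emptyset$ be the set of points that $g$ moves in the vertex action. Take $x\in Z$ and put $z:=x(x^g)^{-1}\ne1$. If $yx\notin Z$, then $w(y)=w(yz)$, because $g$ preserves weights. By (H3), the total weight from $x$ into $Z$ is at least $k/1000$. Now (H5) gives $|Z|\ge m/2000$.

Consequently, if $\bar G$ contains a direct product of $b$ non-abelian simple groups, then applying Lemma~\ref{factors} to each orbit of this product gives $b\le4000\log m=O(L)$. Hence $\kappa=O(L)$. If $T=\Alt(u)$, then $T$ contains $\Alt(5)^{\lfloor u/5\rfloor}$, so $u=O(L)$. If $T$ is not alternating, then $\log|T|=O(L^2)$ by Remark~\ref{facts}(5), as $T$ has a proper subgroup of index at most $m$. In both cases $\log|M|=O(L^3)$, and the event of Lemma~\ref{smallsocle} occurs.
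\end{proof}

\section{The remaining sets in $\mathcal T$}\label{sec:large}

\subsection{Counting subgroups of $R$}

For a prime $p$, let $\mathcal N_p$ be the set of normal subgroups $N$ of $R$ that are maximal subject to $|R/N|_{p'}\ge k^4$.

\begin{lemma}\label{normalcount}
For each $n$, there are at most $n^{O(t)}$ subgroups $N\in\mathcal N_p$ with $|R/N|_{p'}=n$, and each has index at most $n^3$.
\end{lemma}

\begin{proof}
Maximality gives ${\bf O}_p(R/N)=1$, so $|R:N|\le n^3$ by Remark~\ref{facts}(4). Let $W=N_0/N$ be a minimal normal subgroup of $R/N$, and define $N_1$ by $N_1/N_0={\bf O}_p(R/N_0)$. By maximality and Remark~\ref{facts}(4), $|R:N_1|<k^{12}$. So~\eqref{eq:J} leaves $n^{O(t)}$ choices for $N_1$.

Suppose that some maximal subgroup $X$ of $R$ contains $N$ but not $N_0$. Let $D$ be the intersection of $N_1$ with the core of $X$. Then $D\cap N_0=N$, so $D/N$ is a normal $p$-subgroup of $R/N$, and hence $D=N$. Thus $N_1$ and $X$ determine $N$, and Remark~\ref{facts}(1) gives at most $n^{6t}$ choices for $X$.

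Otherwise $W$ lies in the Frattini subgroup of $R/N$. Then $N_1/N$ is nilpotent, so its Sylow $p$-subgroup is trivial and $N_1=N_0$. Now $W$ is an irreducible $\mathbb F_\ell[R/N_1]$-module for some prime $\ell\le n^3$, which gives at most $n^3k^{12}$ choices, and $N$ is the kernel of an element of $\Hom_R(N_1,W)$. By the inflation--restriction sequence,
$$|\Hom_R(N_1,W)|\le|H^1(R,W)|\,|H^2(R/N_1,W)|\le|W|^{t+O(L^2)}.$$
To bound $H^2$ here, we restricted to a Sylow $\ell$-subgroup, which acts unipotently on $W$ and has a presentation with $O(L^2)$ relations. As $|W|\le n^3$, the lemma follows.
\end{proof}

Exponential subgroup growth for groups with bounded $\nu$ is due to Jaikin-Zapirain and Pyber~\cite{JP}. We include a proof because we need the dependence on $t$.

\begin{lemma}\label{growth}
$R$ has at most $2^{O(tn)}$ subgroups of index at most $n$.
\end{lemma}

\begin{proof}
The indices along a chain from $R$ down to such a subgroup add up to at most $2n$, and there are at most $2^n$ possible sequences of indices. So it suffices to show that a subgroup $R_1$ of index $a$ has at most $2^{O(taj)}$ maximal subgroups of index $j$. Since $R_1$ is $ta$-generated, Remark~\ref{facts}(3) accounts for all of these except the point stabilisers in quotients $R_1/N\cong\Alt(j)$ or $\Sym(j)$ with $j\ge7$. It remains to count these subgroups $N$.

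Let $R_0$ be the core of $R_1$ in $R$. Fix a chief series of $R_1$ that passes through $R_0$ and refines a chief series of $R$ below $R_0$. Each $N$ is the centraliser in $R_1$ of a factor of this series isomorphic to $\Alt(j)$. At most $\log a!$ factors lie above $R_0$. A relevant factor below $R_0$ is a simple direct factor, normalised by $R_1$, of a chief factor $W\cong\Alt(j)^b$ of $R$, where $b\le a$. The group $R/\cent RW$ is primitive in product action of degree $j^b$. By Remark~\ref{facts}(1) there are at most $j^{2ta}$ choices for $\cent RW$, and then at most $a$ choices for the simple factor.
\end{proof}

\subsection{Abelian socle}

\begin{theorem}\label{affine}
The event that $S\in\mathcal T$, $m>k^{20}$ and $M$ is abelian is negligible.
\end{theorem}

\begin{proof}
By Remark~\ref{facts}(4), $|\bar R|_{p'}\ge k^4$, so $K$ lies in some $N\in\mathcal N_p$. Let $J/N$ be a Sylow $p$-subgroup of $R/N$ containing the image of $\varphi(H)$, and put $n:=|R:J|\ge k^4$. By Lemma~\ref{basic}, some $h\in H$ moves at least $k/5$ of the $s_i$. By~\eqref{eq:affine}, at least $k/5$ colours are then determined for the function $f(x):=Jx\varphi(h)$.

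Given $n$, the pair $(J,f)$ is specified by $p\le k$, by $N$, by a Sylow subgroup of $R/N$ and by an element of $R/N$. Lemma~\ref{normalcount} gives $n^{O(t)}$ choices. By Lemma~\ref{determined}, the probability is at most $\sum_{n\ge k^4}n^{O(t)-k/250}$, which is negligible.
\end{proof}

\subsection{Stabilisers containing most of a simple factor}

Fix a large absolute constant $u_0$. A \emph{giant} of a non-abelian simple group $T$ is $T$ itself or, if $T=\Alt(u)$ with $u\ge u_0$, a subgroup $\Alt(\Omega)$ with $|\Omega|\ge0.9u$. Two giants of $T$ generate a giant, and they never commute.

For any group $U$, let $U^*$ be the smallest normal subgroup such that no composition factor of $U/U^*$ is isomorphic to a giant of $T$. This operation commutes with epimorphisms. If $U\le\Aut(T)$, then
\begin{equation}\label{eq:star}
U^*\text{ is the largest giant contained in }U,\text{ and }U^*=1\text{ if there is none.}
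\end{equation}
When $T$ is its only giant, this holds because $\Out(T)$ is soluble. When $T=\Alt(u)$ with $u\ge u_0$, a giant composition factor must come from the action of $U$ on an orbit $\Omega$ of length at least $0.9u$. That action is then primitive, so it contains $\Alt(\Omega)$ by Remark~\ref{facts}(3). The action on the other points has no giant composition factor, whence $U^*=\Alt(\Omega)$.

\begin{theorem}\label{giant}
The event that $S\in\mathcal T$, $m>k^{20}$, $M$ is non-abelian and $\bar H$ contains a giant of some $T_\lambda$ is negligible.
\end{theorem}

\begin{proof}
We claim that at least $2k/5$ colours $i$ satisfy
\begin{equation}\label{eq:square}
\bar s_i=\bar s_{a_1}\bar s_{a_2}^{-1}\bar s_{a_3}\quad\text{for some }a_1,a_2,a_3\ne i.
\end{equation}
If $\bar H\unlhd\bar G$, then each $s_i$ moved by $H$ shares its $K$-coset with another entry, and the claim follows from Lemma~\ref{basic}(1) and (H1).

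Suppose that $\bar H$ is not normal, so that it is core-free in $\bar G$. Let $F=\prod_\lambda F_\lambda$, where $F_\lambda:=(\bar H\cap T_\lambda)^*$. Then $1\ne F\unlhd\bar H$, so $\norm{\bar R}F<\bar R$. By (H1), at least $2k/5$ colours $i$ are such that $s:=\bar s_i$ does not normalise $F$. Fix one of them. As $F$ and $F^s$ are distinct and have the same order, there are $\lambda$ and $\mu$ with $F_\lambda\not\le(F^s)_\lambda$ and $(F^s)_\mu\not\le F_\mu$. By~\eqref{eq:star}, $F_\lambda\not\le\bar H^s$ and $(F^s)_\mu\not\le\bar H$.

We now find $X\le\bar H$ and $y\in\bar H^s\setminus\bar H$ such that $y$ centralises $X$ and the $X$-orbit of the point $s$ has length at least $3$. If $\lambda\ne\mu$, take $X=F_\lambda$ and $y\in(F^s)_\mu\setminus\bar H$. If $\lambda=\mu$, then $F_\lambda=\Alt(\Omega)$ and $(F^s)_\lambda=\Alt(\Omega')$, where neither set contains the other. Choose disjoint $3$-cycles $x$ and $y$, each with two points in $\Omega\cap\Omega'$, with the third point of $x$ in $\Omega\setminus\Omega'$ and that of $y$ in $\Omega'\setminus\Omega$. The maximality of $\Omega'$ and $\Omega$ gives $x\notin\bar H^s$ and $y\notin\bar H$, and we take $X=\langle x\rangle$.

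Let $s,z_1,z_2$ be distinct points of $s^X$. They are out-neighbours of $1$ and are fixed by $y$. So they are also out-neighbours of $v:=1^y\ne1$. Choose $z\in\{z_1,z_2\}$ with $zv^{-1}\ne s$. Then $sv^{-1}$, $zv^{-1}$ and $z$ all lie in $\bar S\setminus\{s\}$, and $s=(sv^{-1})(zv^{-1})^{-1}z$. This proves the claim.

Fix a prime $p$ not dividing $r$. Then $K$ lies in some $N\in\mathcal N_p$. By~\eqref{eq:square}, at least $2k/5$ colours are determined for the function $f(x_1,x_2,x_3):=Nx_1x_2^{-1}x_3$. Lemmas~\ref{determined} and~\ref{normalcount} bound the probability by $\sum_{n\ge k^4}n^{O(t)-k/250}$.
\end{proof}

\subsection{Large non-abelian socle}

Here we cannot afford to list the subgroups $\bar H$. We list instead objects that are fixed by $\bar H$ and have large orbits. The next lemma supplies them, one simple factor at a time. Its alternating case follows the method of~\cite{Py}.

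\begin{lemma}\label{containers}
Each non-abelian simple group $T$ has a family $\mathcal X(T)$ of at most $|T|^{O(1)}$ subgroups with the following property. If $U\le T$ contains no giant, and every simple section of $U$ has a proper subgroup of index at most $k$, then $U$ lies in some $X\in\mathcal X(T)$ with $|T:X|\ge|T|^{c/L}$.
\end{lemma}

\begin{proof}
By Remark~\ref{facts}(2), we may put all maximal subgroups of $T$ in $\mathcal X(T)$. By Remark~\ref{facts}(5), these suffice if $T$ has bounded order or bounded Lie rank, and also if $T$ is of Lie type with $\log|T|=O(L^2)$.

Let $T=\Alt(u)$ with $u\ge u_0$. Embed each transitive constituent of $U$ in an iterated wreath product of primitive sections of $U$, and let $X_0\ge U$ be the direct product of these wreath products. By Remark~\ref{facts}(3), there are $2^{O(u)}$ possibilities for $X_0$ up to conjugacy in $\Sym(u)$. So we may put all the groups $X_0\cap T$ in $\mathcal X(T)$. A primitive section of degree $j$ has order at most $k^{j-1}$, since either $j\le k$ or its order is below $4^j$. Hence $|X_0|\le k^u$, which suffices when $u\ge k^2$.

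For $u<k^2$ it is enough to show that $X_0$ has index at least $2^{cu}$. If all orbits of $U$ have length below $0.9u$, then $X_0$ stabilises a set of size between $0.1u$ and $0.9u$. Otherwise, by~\eqref{eq:star}, its action on the long orbit is imprimitive or has order less than $4^u$. Each possibility gives the required index.

Finally, let $T$ be classical, with natural module $V=\mathbb F_q^a$ and $a$ large. Lift $U\le T$ to $\hat U\le\hat T\le Y$, where $\hat T$ is the quasisimple classical group and $Y$ is the isometry group of the associated sesquilinear form, which is zero in the linear case. We have $|Y:\hat T|\le q^{O(a)}$. So it suffices to find an overgroup of $\hat U$ of index at least $q^{ca^2}$ in $Y$, chosen from a family of size $q^{O(a^2)}$. Note that $V$ has at most $q^{a^2}$ subspaces.

In the linear case, either $\hat U$ fixes a subspace of dimension between $a/4$ and $3a/4$, whose stabiliser will do, or $V$ has a composition factor $V_1$ of dimension at least $a/2$. In the other cases, let $W$ be a maximal $\hat U$-invariant totally isotropic subspace. If $\dim W\ge a/8$, its stabiliser will do. Otherwise write $W^\perp/W$ as an orthogonal sum of irreducible non-degenerate submodules. If some partial sum has dimension and codimension at least $a/8$, take the stabiliser of $W$ and that sum. If not, one summand $V_1$ has dimension at least $a/2$.

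It remains to treat an irreducible section $V_1$ of dimension at least $a/2$. By Witt's lemma, its stabiliser in $Y$ induces on it the full isometry group $Y_1$. Let $U_1\le Y_1$ be the group induced by $\hat U$. If $q$ is even, $Y_1$ is symplectic and $U_1$ preserves a quadratic form polarising to the given form, replace $Y_1$ by the corresponding orthogonal group; there are at most $q^a$ choices for it. If $U_1\ge Y_1'$, then the hypothesis on sections and Remark~\ref{facts}(5) give $\log|T|=O(L^2)$, a case already covered. Otherwise let $X_1$ be a maximal subgroup of $U_1Y_1'$ containing $U_1$. It does not contain $Y_1'$, so $|Y_1:X_1|\ge q^{ca^2}$ by Remark~\ref{facts}(6). By Remark~\ref{facts}(2), there are $q^{O(a^2)}$ choices for $X_1$. Its preimage in the stabiliser of the section is the overgroup we need.
\end{proof}

\begin{theorem}\label{largesocle}
The event that $S\in\mathcal T$, $M$ is non-abelian, $|M|>2^{L^5}$ and $\bar H$ contains no giant of any $T_\lambda$ is negligible.
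\end{theorem}

\begin{proof}
Let $B:=\bar H\cap\Aut(T)^\kappa$. By Remark~\ref{facts}(5) and~(7), $|H|$ is divisible by the $\kappa$th power of a prime, whereas $\kappa!$ is not. So $B\ne1$. Let $U_\lambda$ and $B_\lambda$ be the subgroups of $\Aut(T_\lambda)$ induced by $\norm{\bar H}{T_\lambda}$ and by $B$, so that $B_\lambda\unlhd U_\lambda$. Put $\Lambda:=\{\lambda\mid U_\lambda^*=1\}$.

By~\eqref{eq:star}, $B^*$ is a subdirect product of the groups $B_\lambda^*$, each of which is simple or trivial. By Scott's lemma, $B^*$ is a direct product of \emph{strips}: diagonal subgroups, each isomorphic to a giant, with pairwise disjoint supports. Let $\mathcal P$ be the set of these supports. They are disjoint from $\Lambda$, and by hypothesis each has size at least $2$. We shall use the following observation three times: if an element of $\Aut(T)^\kappa$ normalises a strip and is trivial in one coordinate of its support, then it centralises the strip.

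\smallskip
\noindent\textsc{Claim 1:} $|\Lambda|+|\mathcal P|\ge c\kappa/L^2$.

We may assume that $|\Lambda|<\kappa$, so that some giant is a section of $H$. If $T=\Alt(u)$ with $u\ge u_0$, choose a prime $\ell$ with $u/2<\ell\le0.9u$. Otherwise $T$ itself is a section of $H$, so $\log|T|=O(L^2)$ by Lemma~\ref{basic}(2), and we choose any prime $\ell\ge5$ dividing $|T|$. In both cases $\ell$ divides $|H|$, its multiplicity in $|\Aut(T)|$ is $O(L^2)$, and the centraliser in $\Aut(T)$ of any giant is an $\ell'$-group.

The multiplicity of $\ell$ is at least $\kappa/2$ in $|H|$, by Remark~\ref{facts}(7), and at most $\kappa/4$ in $\kappa!$. So it is at least $\kappa/4$ in $|B|$. Project $B$ onto the coordinates in $\Lambda$ together with one coordinate from each member of $\mathcal P$. The kernel centralises every strip. If $\lambda$ lies neither in $\Lambda$ nor in a support, then $B_\lambda\cap U_\lambda^*=1$, so $B_\lambda$ centralises the giant $U_\lambda^*$. Hence the kernel is an $\ell'$-group, and the claim follows.~$_\blacksquare$

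\smallskip
Choose a representative $\lambda$ of each $\bar H$-orbit on $\Lambda$. By Lemmas~\ref{basic}(2) and~\ref{containers}, there is $X_\lambda\in\mathcal X(T)$ containing $U_\lambda\cap T$ and having index at least $|T|^{c/L}$. Let $\Phi$ be the set of all embeddings $T=T_\lambda\to M$ given by conjugation by $xh$, where $\lambda$ is a representative, $x\in X_\lambda$ and $h\in\bar H$. The group $\Aut(M)$ acts on sets of embeddings and on subgroups of $M$, and $\bar H$ fixes the pair
$$\zeta:=(\Phi,B^*).$$

\smallskip
\noindent\textsc{Claim 2:} $|\zeta^M|\ge|M|^{c/L^3}$, and there are $|M|^{O(1)}$ possibilities for $\zeta$ once $M$ and $\mathcal P$ are given.

For $\mu\in\Lambda$, the members of $\Phi$ with image $T_\mu$ form a subset $X_\lambda U_\lambda\alpha$ of $\Aut(T)$, for some representative $\lambda$ and some $\alpha\in\Aut(T)$. Since $X_\lambda U_\lambda\cap T=X_\lambda$, the stabiliser of this set in $T_\mu$ has order at most $|X_\lambda|$. If $E$ is a strip with support $P$ and $\mu\in P$, then by our observation no non-identity element of $B_\mu^*\le T_\mu$ normalises $E$. So $E$ has at least $|E|\ge|T|^{1/2}$ conjugates under $\prod_{\mu\in P}T_\mu$. Multiplying these bounds and using Claim~1 gives the first assertion.

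The set $X_\lambda U_\lambda$ is unchanged when $U_\lambda$ is replaced by an $O(1)$-generated supplement to $U_\lambda\cap T$. So there are $|T|^{O(1)}$ choices for $\Phi$ in each coordinate. Given $\mathcal P$, two elements of $M$ specify generators for all the strips.~$_\blacksquare$

\smallskip
\noindent\textsc{Claim 3:} given $M$, $\rho$ and $s_1,\ldots,s_{5t}$, there are $2^{O(tL\kappa)}$ possibilities for $\mathcal P$.

Let $s\in\bar S$. Then $\bar H\cap\bar H^s$ has index at most $k$ in both $\bar H$ and $\bar H^s$. By Lemma~\ref{factors}, at most $2L$ strips of $B$ are not contained in $B^s$, and at most $2L$ strips of $B^s$ are not contained in $B$. Let $E\le B^s$ be a strip of $B$ with support $P$. By~\eqref{eq:star}, $P$ meets the support $P_1$ of a strip $E_1$ of $B^s$. Now $E$ normalises $E_1$ without centralising it, so our observation gives $P_1\subseteq P$. If also $E_1\le B$, then by symmetry $P_1=P$. It follows that $|\mathcal P\setminus\mathcal P^s|\le4L$.

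For each $i\le5t$, record the union of those $P\in\mathcal P$ with $P^{s_i}\notin\mathcal P$. For any known $P\in\mathcal P$, this tells us whether $P^{s_i}\in\mathcal P$. Record also the at most $20tL$ members of $\bigcup_{i\le5t}(\mathcal P\setminus\mathcal P^{s_i})$. Let $\mathcal P_0$ consist of the members of $\mathcal P$ that cannot be reached from these by applying $s_1,\ldots,s_{5t}$ while staying in $\mathcal P$. Then $\mathcal P_0$ is closed under each $s_i^{-1}$ with $i\le5t$, so it is $R$-invariant by (H1). As $R$ has at most two orbits on the simple factors, it has at most two orbits on $\mathcal P_0$, and we record one member of each. These $O(tL)$ subsets of $\{1,\ldots,\kappa\}$ determine $\mathcal P$.~$_\blacksquare$

\smallskip
Let $J$ be the stabiliser of $\zeta$ in $R$. Since $\bar G=\bar H\bar R$, the right cosets of $J$ correspond to the points of $\zeta^{\bar G}$. By Claim~2,
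$$|R:J|\ge|M|^{c/L^3}\ge k^4.$$
By Lemma~\ref{basic}(1), some $h\in H$ with $\bar h\in B$ moves at least $k/5$ of the $s_i$. If $s_i^h=s_j$, then $\zeta^{s_j}=\zeta^{s_ih}$ by~\eqref{eq:action}. So at least $k/5$ colours are determined for the function $f$ that sends $x$ to the coset corresponding to $\zeta^{xh}$.

The pair $(J,f)$ is specified by $M$, $\rho$, $\zeta$ and $\bar h$. Fix $M$ and condition on $s_1,\ldots,s_{5t}$. Up to renumbering the simple factors, Lemma~\ref{growth} gives $2^{O(t\kappa)}$ choices for the action of $R$ on them. There are then at most $|\Aut(T)|^{\kappa t}$ choices for $\rho$, and at most $|\Aut(T)|^\kappa$ for $\bar h$. Together with Claims~2 and~3, this leaves $|M|^{O(tL)}$ pairs $(J,f)$. By Lemma~\ref{determined}, the contribution of $M$ is at most
$$|M|^{O(tL)-ck/L^3}\le|M|^{-k/L^4}.$$
At most $2\log n$ groups $M$ have order $n$, so the sum of these contributions is negligible.
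\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Gamma$ is not a DRR. Then either $S$ is not typical, which is the event of Theorem~\ref{typical}, or $S\in\mathcal T$. Let $S\in\mathcal T$. If $m\le k^{20}$, then Theorem~\ref{small} applies. If $m>k^{20}$ and neither Theorem~\ref{affine} nor Theorem~\ref{giant} applies, then $M$ is non-abelian and $\bar H$ contains no giant of any $T_\lambda$. In particular $\bar H$ is not normal in $\bar G$, and Lemma~\ref{smallsocle} or Theorem~\ref{largesocle} applies according to the order of $M$. The total probability is at most $6\cdot2^{-2t}+r^{-L}\le2^{-t}+r^{-L}$.
\end{proof}

\section{Remarks and comments}\label{sec:remarks}

\subsection{Normal Cayley digraphs and isomorphisms}
In a DRR, the group $R$ is normal in the automorphism group. Moreover, any isomorphism from a DRR $\Cay(R,S)$ to $\Cay(R,S')$ that fixes $1$ normalises $R$, and so is a group automorphism taking $S$ to $S'$. Thus, at every valency covered by Theorem~\ref{main}, the same bound holds for the proportion of Cayley digraphs that are not normal or that fail the Cayley isomorphism property.

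\subsection{The logarithmic factor}
We have not tried to optimise the exponent $10$. It is natural to ask whether the condition $k/\nu(R)\to\infty$ is already sufficient. Our proof does not give this, since Theorem~\ref{hide}(a) needs $m_0$ to be smaller than $k$ by a logarithmic factor, while the union bound for (H3) needs $m_0$ to exceed $\nu(R)\log k$.

\subsection{Undirected Cayley graphs}
We prove nothing here about inverse-closed connection sets. An automorphism of such a graph may interchange $s$ and $s^{-1}$ without relating two independent entries, and this does happen for abelian and generalised dicyclic groups. We expect the analogue of Theorem~\ref{main} to hold outside these two families, as it does in the dense case~\cite{XZ}.

\end{document}
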